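\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,enumitem,booktabs}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\eop}{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bf\large Branching random walks with sparse random branching sites\\[1.5mm]
on lattice graphs: the exact recurrence threshold}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the branching random walk of den Hollander, Menshikov and Popov on $\Z^d$, $d\ge3$, in which particles split only on a random set whose density tends to zero at infinity. For finitely many types of sites, with power-law densities and offspring laws of finite variance, we give a necessary and sufficient condition for transience that covers all borderline cases.

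For one type with density $\alpha|x|^{-2}$, this determines the critical value of $\alpha$. In dimensions $3,4,5$ it is given by the Hardy constant, and the critical walk is transient. From dimension $6$ on, rare clusters of branching sites can make the critical walk recurrent, and from dimension $7$ on the critical value is a discontinuous function of the mean offspring number. These results follow from a sharp Liouville theorem for a Fisher--KPP inequality with sparse random reaction.
\end{abstract}

\section{Introduction}

On the lattice graph $\Z^d$, $d\ge3$, let $P$ be the transition operator of simple random walk and set
$$Lu(x)=u(x)-Pu(x)=\frac1{2d}\sum_{y\sim x}\big(u(x)-u(y)\big).$$
The Green kernel $G=\sum_{j\ge0}P^j$ satisfies
\begin{equation}\label{green}
G(x,y)=c_d|x-y|^{2-d}\big(1+O(|x-y|^{-1})\big),\qquad c_d=\frac{2d}{(d-2)|\mathbb S^{d-1}|},
\end{equation}
as $|x-y|\to\infty$; see \cite[Theorem 4.3.1]{LL}. Put $g=G(0,0)$ and $m_*=g/(g-1)$, so that $1/m_*$ is the return probability of the walk.

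An \emph{environment} is a family of independent random variables $\omega(x)\in\{0,1,\dots,n\}$, $x\in\Z^d$. We call $\omega(x)$ the type of $x$, and $\cB=\{x:\omega(x)\ne0\}$ the set of branching sites. Each type $i$ carries an offspring variable $Z_i$, with $Z_0=1$. For $1\le i\le n$ we assume:
\begin{itemize}
\item[$(\mathcal A_1)$] there are $\alpha_i,\gamma_i,\epsilon_0>0$ such that
$$\bP(\omega(x)=i)=\alpha_i|x|^{-\gamma_i}\big(1+O(|x|^{-\epsilon_0})\big)\quad\text{as }|x|\to\infty;$$
\item[$(\mathcal A_2)$] $Z_i$ takes values in $\{1,2,\dots\}$ and has mean $m_i>1$ and finite variance.
\end{itemize}
Fix $\omega$ and start with one particle at the origin. At each step, a particle at $x$ is replaced by an independent number of particles with the law of $Z_{\omega(x)}$, and these jump independently to uniformly chosen neighbors of $x$. The process is \emph{recurrent} if with probability one the origin is occupied at some positive time, and \emph{transient} otherwise.

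Den Hollander, Menshikov and Popov \cite{DMP} introduced this model in 1999. For one type they identified the critical rate of decay of the density. This rate depends on whether the mean offspring number is above or below $m_*$, and below $m_*$ it is $|x|^{-2}$. They also showed that several types can interact, so that the classification does not reduce to the case of one type. To our knowledge, the critical constant, the behavior at that constant, and the full classification for several types have remained open. We settle these questions under $(\mathcal A_1)$ and $(\mathcal A_2)$.

The answer involves a global quantity and a local one. Set
$$h_i=1-\frac1{m_i},\qquad t_i=\frac{h_i}{1-gh_i}\ \ \text{if }gh_i<1,\qquad
\beta=2d\sum_{i:\,\gamma_i=2}\alpha_it_i .$$
We put $\beta=\infty$ if some type has $\gamma_i<2$, or has $\gamma_i=2$ and $gh_i\ge1$. Note that $gh_i<1$ means $m_i<m_*$. Let $\beta_H=(d-2)^2/4$ be the Hardy constant. For $\beta\le\beta_H$, the roots of $\tau(d-2-\tau)=\beta$ are
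$$a=\frac{d-2}2-\sqrt{\beta_H-\beta},\qquad b=\frac{d-2}2+\sqrt{\beta_H-\beta}.$$

A \emph{pattern} is a finite nonempty set $A\subset\Z^d$ with a type $i(x)\ge1$ assigned to each $x\in A$. Its \emph{weight} is $\gamma(A)=\sum_{x\in A}\gamma_{i(x)}$. Let $\lambda(A)$ be the largest eigenvalue of the matrix
$$\Big(\sqrt{h_{i(x)}}\;G(x,y)\sqrt{h_{i(y)}}\Big)_{x,y\in A},$$
and define
$$\Gamma_+=\min\{\gamma(A):\lambda(A)>1\},\qquad \Gamma_0=\min\{\gamma(A):\lambda(A)\ge1\}.$$
Both numbers are finite, since $\lambda(A)>1$ when $A$ is a large cube.

Our main theorem is the following classification.

\begin{theorem}\label{main}
Let $d\ge3$ and assume $(\mathcal A_1)$ and $(\mathcal A_2)$. If
\begin{equation}\label{cond}
\beta\le\beta_H\qquad\text{and}\qquad a<\min\{\Gamma_+-2,\ 2\Gamma_0-4\},
\end{equation}
then the branching random walk is transient for almost every $\omega$. Otherwise it is recurrent for almost every $\omega$.
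\end{theorem}

For one type we obtain the critical constant.

\begin{corollary}\label{one}
Let $n=1$ and $\gamma_1=2$, and write $\alpha=\alpha_1$, $m=m_1$. If $m\ge m_*$, the process is almost surely recurrent for every $\alpha>0$. If $m<m_*$, let $k\ge2$ be the least cardinality of a set $A$ with $\lambda(A)>1$. Then, almost surely:
\begin{enumerate}[label=(\roman*)]
\item for $d<4k-2$, the process is transient if and only if
$$\alpha\le\frac{(d-2)^2}{8d}\Big(\frac m{m-1}-g\Big);$$
\item for $d\ge4k-2$, the process is transient if and only if
$$\alpha<\frac{(k-1)(d-2k)}{d}\Big(\frac m{m-1}-g\Big).$$
\end{enumerate}
\end{corollary}

Only case $(i)$ occurs when $d\le5$. For example, binary splitting on $\Z^3$ has critical constant $(2-g)/24$. Since $\max_{y\ne0}G(0,y)=g-1$, we have $k=2$ exactly when $m>(2g-1)/(2g-2)$. Thus case $(ii)$ occurs in every dimension $d\ge6$, and for $d\ge7$ the critical constant jumps at this value of $m$.

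The next statement shows how two types interact.

\begin{corollary}\label{two}
Let $3\le d\le5$, $n=2$, $\gamma_1=2<\gamma_2$ and $\beta\le\beta_H$. Then the following holds almost surely.
\begin{center}
\begin{tabular}{@{}lll@{}}
\toprule
Second type & Transience & Recurrence\\
\midrule
$m_2<m_*$ & always & never\\
$m_2=m_*$ & $\gamma_2>2+a/2$ & $\gamma_2\le2+a/2$\\
$m_2>m_*$ & $\gamma_2>2+a$ & $\gamma_2\le2+a$\\
\bottomrule
\end{tabular}
\end{center}
\end{corollary}

Theorem \ref{main} is derived from a Liouville theorem for the inequality
\begin{equation}\label{kpp}
\begin{cases}
Lv(x)\ge F_{\omega(x)}(v(x))&\text{in }\Z^d,\\
0<v\le1,\quad v\not\equiv1.
\end{cases}
\end{equation}
Here $F_0=0$. For $i\ge1$, the function $F_i$ is continuous on $[0,1]$, positive on $(0,1)$, vanishes at $0$ and $1$, and satisfies
\begin{equation}\label{F}
h_is-Cs^2\le F_i(s)\le h_is-cs^2,\qquad 0\le s\le1,
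\end{equation}
for some $C,c>0$.

\begin{theorem}\label{liou}
Let $d\ge3$ and assume $(\mathcal A_1)$. Let $F_i$ be as above with arbitrary numbers $h_i>0$, and define $\beta,a,\Gamma_+,\Gamma_0$ from these numbers. If \eqref{cond} holds, then almost surely \eqref{kpp} has a solution with $v(0)=1$. Otherwise, almost surely \eqref{kpp} has no solution.
\end{theorem}

The three inequalities in \eqref{cond} have the following meaning. At large scales, the isolated branching sites produce the Hardy operator $-\Delta-\beta|x|^{-2}$. A pattern of weight $\gamma$ adds the source $|x|^{-\gamma}$ when $\lambda>1$, and the sublinear source $|x|^{-\gamma}v^{1/2}$ when $\lambda=1$.

Supersolution criteria for branching Markov chains were developed by Menshikov and Volkov \cite{MV}. Independent and identically distributed environments are treated in \cite{CP,Mu}, and the rate $|x|^{-2}$ is also critical for the frog model \cite{Po}. For Fisher--KPP steady states in unbounded domains, see \cite{BG}; a dimension threshold for their uniqueness and for the recurrence of branching Brownian motion was recently obtained in \cite{RT}. The replacement of $h_i$ by $t_i$ is the scattering length correction known for dilute obstacles \cite{Ka,PV}. The role of rare clusters is familiar from the spectral theory of sparse random potentials \cite{MoV}.

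For deterministic lattice potentials asymptotic to a multiple of the optimal Hardy weight of \cite{KPP}, Chen, Hua and Xu \cite{CHX} estimated the Green kernel and characterized the solvability of the Poisson problem. We use three techniques from their paper: the two-power barrier in Lemma \ref{barrier}, the passage from a fixed-pole bound to a summability condition in Lemma \ref{crit}, and the power substitution in Lemma \ref{ode}. Our potential does not tend to zero along $\cB$, and the linearized operator can fail to be nonnegative outside every finite set, so we prove all the estimates we need. For Euclidean inequalities with a Hardy potential in exterior domains, see \cite{LLM}.

Section 2 contains the reduction to \eqref{kpp} and the almost sure properties of the environment. In Section 3 we estimate the fundamental solution after removing the exceptional clusters. Section 4 restores these clusters as the source of a Poisson problem and proves existence. Section 5 proves nonexistence and completes the proofs of the main results.

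\section{Preliminaries}

\subsection{Notation and reduction to supersolutions}

Put $\rho(x)=1+|x|$, so that $G(x,y)\asymp\rho(x-y)^{2-d}$. We write $h(x)=h_{\omega(x)}$, with $h_0=0$. Closed Euclidean balls are denoted by $B(x,r)$. For $R\in\{1,2,4,\dots\}$ let
$$S_R=\{x\in\Z^d:R\le|x|<2R\}.$$
Constants $C,c>0$ may change from line to line. They may depend on $\omega$, except in bounds for probabilities and expectations.

We use two standard facts. First, a potential $G\sigma$ with $\sigma\ge0$ that is finite at one point is finite everywhere, satisfies $LG\sigma=\sigma$, and has infimum zero. Second, a bounded function $v\ge0$ with $Lv\ge0$ is the sum of $G(Lv)$ and a nonnegative constant.

Under $(\mathcal A_2)$, let
\begin{equation}\label{Psi}
\Psi_i(s)=1-\bE(1-s)^{Z_i},\qquad F_i(s)=s-\Psi_i^{-1}(s).
\end{equation}
Then $F_0=0$. For $i\ge1$, the map $\Psi_i$ is an increasing, strictly concave bijection of $[0,1]$, and
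$$\Psi_i(s)=m_is-\tfrac12\bE[Z_i(Z_i-1)]s^2+o(s^2)\quad\text{as }s\to0.$$
Hence $F_i$ satisfies the hypotheses of Theorem \ref{liou} with $h_i=1-1/m_i$.

\begin{lemma}\label{red}
Fix $\omega$ and define $F_i$ by \eqref{Psi}. If the process is transient, then \eqref{kpp} has a solution. If \eqref{kpp} has a solution with $v(0)=1$, then the process is transient.
\end{lemma}

\pf The first line of \eqref{kpp} is equivalent to $v(x)\ge\Psi_{\omega(x)}(Pv(x))$. Let $q_j(x)$ be the probability that the process started from $x$ occupies the origin at one of the times $0,\dots,j$. Then $q_0=\delta_0$, $q_j(0)=1$, and $q_{j+1}(x)=\Psi_{\omega(x)}(Pq_j(x))$ for $x\ne0$. The increasing limit $q>0$ satisfies $q(x)=\Psi_{\omega(x)}(Pq(x))$ for $x\ne0$.

The return probability is $\Psi_{\omega(0)}(Pq(0))$. Moreover, $q(x)=1$ with $x\neq0$ forces $q=1$ at all neighbors of $x$. Thus recurrence is equivalent to $q\equiv1$, and in the transient case $q$ solves \eqref{kpp}. Conversely, a solution with $v(0)=1$ satisfies $v\ge q_j$ for all $j$ by induction, so $q\not\equiv1$. \eop

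From now on, unless stated otherwise, we work in the setting of Theorem \ref{liou} with
$$0<\beta<\infty.$$
Thus $\min_i\gamma_i=2$, and $gh_i<1$ whenever $\gamma_i=2$. The cases $\beta=0$ and $\beta=\infty$ are treated at the end of Section 5.

\subsection{Patterns of small weight}

\begin{lemma}\label{pat}
We have $2<\Gamma_0\le\Gamma_+\le\Gamma_0+2$. There is $\delta_0>0$ such that every pattern of weight less than $\Gamma_+$ either has $\lambda\le1-\delta_0$, or is a translate of one of finitely many patterns with $\lambda=1$.
\end{lemma}

\pf A pattern of weight $2$ is a single site with $\lambda=gh_i<1$. By the Perron--Frobenius theorem, adding a site strictly increases $\lambda$. Adding a site with $\gamma_i=2$ therefore gives $\Gamma_+\le\Gamma_0+2$.

Patterns of weight less than $\Gamma_+$ have bounded cardinality and $\lambda\le1$. Their proper subpatterns have weight less than $\Gamma_+-2\le\Gamma_0$, and so have $\lambda<1$. Suppose that $A_j$ are patterns of weight less than $\Gamma_+$, no two of them translates, with $\lambda(A_j)\to1$. Along a subsequence, $A_j$ splits into translates of at least two fixed patterns whose mutual distances tend to infinity. Then $\lambda(A_j)$ tends to the largest value of $\lambda$ on these pieces, which is less than $1$. This is a contradiction. Hence, up to translation, only finitely many such patterns have $\lambda$ close to $1$, and the assertion follows. \eop

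For a pattern $A$, the Perron--Frobenius theorem also gives a function $\phi_A$, positive on $A$ and zero elsewhere, such that
\begin{equation}\label{perron}
\max\phi_A=1,\qquad G\phi_A(x)=\lambda(A)\,\phi_A(x)/h_{i(x)}\quad\text{for }x\in A.
\end{equation}

\subsection{Counting estimates for the environment}

Fix a small $\eta>0$. Two distinct sites $x,y\in\cB$ are \emph{linked} if
$$|x-y|\le\max\{\rho(x),\rho(y)\}^\eta.$$
The connected components of $\cB$ for this relation are called \emph{clusters}. A connected set of bounded cardinality that contains $x$ lies in $B(x,C\rho(x)^\eta)$.

Let $t(x)=t_i$ if $\omega(x)=i\ge1$ and $\gamma_i=2$, and $t(x)=0$ otherwise. Let $\xi(x)=1$ if $x\in\cB$ is linked to another site or has $\gamma_{\omega(x)}>2$, and $\xi(x)=0$ otherwise. Set
$$H(x)=\frac\beta{2d}\rho(x)^{-2}.$$
Using a maximal $R^{1-2\eta}$-separated subset of $S_R$, we partition $S_R$ into $O(R^{2d\eta})$ deterministic \emph{cells}. Each cell has diameter at most $2R^{1-2\eta}$ and at least $cR^{d(1-2\eta)}$ points. An \emph{occurrence} of a pattern is a translate of it on which $\omega$ takes the prescribed types.

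\begin{lemma}\label{env}
If $\eta$ is small enough, the following hold almost surely.
\begin{enumerate}[label=(\roman*)]
\item For all dyadic $R$, all $x\in\Z^d$ and all $r\ge1$,
$$\#\big(\cB\cap S_R\cap B(x,r)\big)\le C\big(r^{1/4}+r^dR^{-2}\big).$$
\item For all dyadic $R$ and all cells $Q\subset S_R$,
$$\Big|\sum_Q(t-H)\Big|+\sum_Q\xi\le CR^{-\eta}\sum_QH.$$
\item Every pattern $A$ of weight $\gamma<d$ has at least $c_AR^{d-\gamma}$ disjoint occurrences in $S_R$ for all large $R$, where $c_A>0$.
\end{enumerate}
\end{lemma}

\pf In each case we show that the probability of failure is summable over dyadic $R$, and apply the Borel--Cantelli lemma.

$(i)$ It suffices to consider $x\in S_R$ and dyadic $r\le4R$. The count is a sum of independent indicators with mean $\mu\le Cr^dR^{-2}$, so it is at least $j$ with probability at most $(e\mu/j)^j$. If $r\le R^{1/d}$, take $j=d+2$ to get $O(R^{-d-2})$. Otherwise take $j=\lceil e^2\mu+r^{1/4}\rceil$ to get at most $\exp(-R^{1/(4d)})$. Now sum over $x$ and $r$.

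$(ii)$ We have $R^{-\eta}\sum_QH\ge cR^{d-2-(2d+1)\eta}$. A given site of $S_R$ is a linked branching site with probability $O(R^{d\eta-4})$. Hence there is $\delta>0$, independent of small $\eta$, such that
$$\sum_{S_R}\big(|\bE t-H|+\bE\xi\big)\le CR^{d-2-\delta},\qquad \operatorname{Var}\sum_Qt\le CR^{d-2}.$$
Apply Markov's inequality to $\sum_{S_R}\xi$ and Chebyshev's inequality on each cell. The probability of failure is at most $CR^{(2d+1)\eta-\delta}+CR^{2-d+(6d+2)\eta}$.

$(iii)$ Place $cR^d$ disjoint translates of $A$ in $S_R$. They are occurrences independently, each with probability at least $cR^{-\gamma}$. By Chebyshev's inequality, fewer than half the expected number occur with probability $O(R^{\gamma-d})$. \eop

Summing $(i)$ over dyadic $r$ gives, for every $x\in\Z^d$,
\begin{align}
\sum_{y\in\cB\cap S_R}G(x,y)&\le CR^{d-2}\max\{R,|x|\}^{2-d},\label{shell}\\
\sum_{y\in\cB,\ \rho(x)^\eta<|y-x|\le8\rho(x)^{1-\eta}}G(x,y)&\le C\rho(x)^{-3\eta/4}.\label{meso}
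\end{align}
We say that $\varphi>0$ \emph{varies slowly} on a cell $Q\subset S_R$ if $\max_Q\varphi\le(1+CR^{-\eta})\min_Q\varphi$. For such $\varphi$, part $(ii)$ gives
\begin{equation}\label{hom}
\sum_Qt\varphi=\big(1+O(R^{-\eta})\big)\sum_QH\varphi,\qquad
\sum_Q\xi\varphi\le CR^{-\eta}\sum_QH\varphi.
\end{equation}

\section{Fundamental solution for the regular clusters}

In this section $0<\beta\le\beta_H$. Thus $0<a\le b$ and $a+b=d-2$. We take $\eta<a$.

A finite cluster, together with its types, is a pattern. A cluster of weight less than $\Gamma_+$ is called \emph{regular} if $\lambda<1$ and \emph{critical} if $\lambda=1$. All other clusters, including infinite ones, are called \emph{heavy}. Let $N^*$ be the union of the regular clusters. Let $N$ be the union of those contained in $\{|x|\ge R_0\}$, where $R_0=R_0(\omega)$ is chosen below. The minimal fundamental solution of $L-h1_N$ is the symmetric kernel
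$$\Phi=\sum_{j\ge0}(Gh1_N)^jG=G+Gh1_N\Phi .$$

\begin{proposition}\label{fund}
Almost surely, if $R_0$ is large, then for all $x,z\in\Z^d$,
\begin{equation}\label{Phi}
\Phi(x,z)\le C\min\{\rho(x),\rho(z)\}^{2d\eta}J(x,z),
\end{equation}
where
$$J(x,z)=G(x,z)\left(\frac{\max\{\rho(x),\rho(z)\}}{\min\{\rho(x),\rho(z)\}}\right)^{a}.$$
\end{proposition}

We first solve the linear problem inside each cluster. For a cluster $K\subset N$, let $G_K$ be the restriction of $G$ to $K\times K$, and put
$$T_K=(h^{-1}-G_K)^{-1}=\sum_{j\ge0}(hG_K)^jh.$$
The entries of $T_K$ are nonnegative, and they are uniformly bounded by Lemma \ref{pat}. Let $T$ be the block diagonal operator on $N$ with blocks $T_K$. Let $G'$ be the kernel on $N\times N$ that equals $G$ between different clusters and vanishes inside each cluster. If $W\ge0$ on $N$ and $\sigma=TW$, extended by zero, has finite potential, then
\begin{equation}\label{T}
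\sigma/h-G\sigma=W-G'TW\quad\text{on }N.
\end{equation}

\begin{lemma}\label{barrier}
If $R_0$ is large, there is $\sigma_0\ge0$, supported in $N$, such that
$$G\sigma_0\le C\rho^{-b}\ \text{ in }\Z^d,\qquad \sigma_0/h-G\sigma_0\ge c\rho^{-b-\eta/2}\ \text{ on }N.$$
\end{lemma}

\pf \textit{The barrier.} Taylor's formula gives
$$L|x|^{-\tau}=\frac{\tau(d-2-\tau)}{2d}|x|^{-\tau-2}+O(|x|^{-\tau-4}).$$
As in \cite{CHX}, take $U_1(r)=r^{-b}-r^{-b-\eta/2}$. Then
$$(L-H)U_1(|x|)=\frac\eta{4d}\Big(b-a+\frac\eta2\Big)|x|^{-b-2-\eta/2}+O(|x|^{-b-3}).$$
The leading coefficient is positive, also when $\beta=\beta_H$. Put $U(x)=U_1(\max\{|x|,R_1\})$ with $R_1$ large. Near the sphere $|x|=R_1$, this is the minimum of two superharmonic functions. Hence $U\asymp\rho^{-b}$, $LU\ge0$ in $\Z^d$, $U\ge G(LU)$, and
\begin{equation}\label{LU}
LU\ge(1+c\rho^{-\eta/2})HU\quad\text{for }|x|>R_1+1.
\end{equation}

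Set $\sigma_0=TU$. If $x\in N$ and $\xi(x)=0$, then $\{x\}$ is a cluster and $\sigma_0(x)=t(x)U(x)$. Since $U$ is comparable to a constant on each regular cluster,
$$\sigma_0\le(t+C\xi)U\quad\text{on }N.$$
By \eqref{shell} and $0<b<d-2$,
$$G\sigma_0(x)\le C\sum_RR^{d-2-b}\max\{R,|x|\}^{2-d}\le C\rho(x)^{-b}.$$

\noindent\textit{Interaction between clusters.} Fix $x\in N$. Only sites with $|y-x|>\rho(x)^\eta$ contribute to $G'\sigma_0(x)$. By \eqref{meso}, those with $|y-x|\le\rho(x)^{1-\eta}$ contribute at most $C\rho(x)^{-b-3\eta/4}$.

Any other contributing site $y$ lies in a cell $Q\subset S_R$ with $R\ge R_0/2$, and satisfies $|y-x|\ge cR^{1-\eta}$. By \eqref{green}, the function $G(x,\cdot)U$ varies slowly on $Q$. By \eqref{hom} and \eqref{LU}, for large $R_0$ these sites contribute at most
\begin{align*}
\sum_{|y|\ge R_0/2}G(x,y)\big[(1+C\rho^{-\eta})HU\big](y)
&\le\sum_{|y|\ge R_0/2}G(x,y)\big[LU-c\rho^{-\eta/2}HU\big](y)\\
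&\le U(x)-c\rho(x)^{-b-\eta/2}.
\end{align*}
In the last step we kept the negative terms with $|x|\le|y|\le2|x|$. The constants do not depend on $R_0$. Therefore $U-G'TU\ge c\rho^{-b-\eta/2}$ on $N$ when $R_0$ is large, and \eqref{T} completes the proof. \eop

\noindent{\bf Proof of Proposition \ref{fund}. } Fix $z$ and write $R=\rho(z)$. If $\sigma\ge0$ is supported in $N$ and
\begin{equation}\label{sup}
\sigma/h-G\sigma\ge G(\cdot,z)\quad\text{on }N,
\end{equation}
then induction on the partial sums of $\Phi$ gives $\Phi(\cdot,z)\le G(\cdot,z)+G\sigma$. We shall find such a $\sigma$ with
\begin{equation}\label{goal}
G\sigma(x)\le CR^{2d\eta}\big(G(x,z)+R^{-a}\rho(x)^{-b}\big),\qquad x\in\Z^d.
\end{equation}
This proves \eqref{Phi} for $|x|\ge|z|$, and symmetry gives the other case. For $z$ in a bounded set, a fixed multiple of $\sigma_0$ works, because $b+\eta/2<d-2$. We may therefore assume that $R$ is large.

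\smallskip
\noindent\textit{Near the pole.} Let $D$ be the union of the clusters in $N$ that meet $B(z,R^{1-\eta})$. Then $D\subset B(z,2R^{1-\eta})$. Put
$$W(x)=\max\{|x-z|,R^\eta\}^{2-d}1_D(x).$$
This function is comparable to a constant on each cluster, so $TW\le CW$. Distinguishing the cases $|y-z|\ge|x-z|/2$ and $|x-y|\ge|x-z|/2$, we find
$$G'(x,y)W(y)\le CW(x)\big(G'(x,y)+W(y)\big),\qquad x,y\in D.$$
By \eqref{meso} and Lemma \ref{env}$(i)$, the sum of the last bracket over $y\in D$ is $O(R^{-3\eta/4})$. Thus $G'TW\le W/2$ on $D$. Since $G(\cdot,z)\le CR^{(d-2)\eta}W$ on $D$, identity \eqref{T} shows that
$$\sigma_z=CR^{(d-2)\eta}\,TW$$
satisfies the inequality in \eqref{sup} on $D$.

The same distinction of cases gives $G(x,y)G(y,z)\le CG(x,z)(G(x,y)+G(y,z))$. Together with $W\le CG(\cdot,z)$ and \eqref{shell}, this yields
$$G\sigma_z\le CR^{(d-2)\eta}G(\cdot,z)\quad\text{in }\Z^d.$$

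\noindent\textit{Away from the pole.} For $x\in N\setminus D$ we have $|x-z|>R^{1-\eta}$, and so
$$G(x,z)+G\sigma_z(x)\le CR^{2(d-2)\eta}\max\{\rho(x),R\}^{2-d}\le CR^{2d\eta-a}\rho(x)^{-b-\eta/2}.$$
By Lemma \ref{barrier}, the function $\sigma=\sigma_z+CR^{2d\eta-a}\sigma_0$ satisfies \eqref{sup} and \eqref{goal}. \eop

\section{Poisson problem and existence of supersolutions}

\subsection{A summability criterion}

The next lemma is deterministic and requires no assumption on $\beta$.

\begin{lemma}\label{crit}
Let $\sigma\ge0$ with $\sigma(0)>0$, and suppose that $u=G\sigma$ is finite. If
\begin{equation}\label{sum}
\sum_{x\in\cB}\frac{\big(h(x)u(x)-\sigma(x)\big)_+^2}{u(x)}<\infty,
\end{equation}
then \eqref{kpp} has a solution with $v(0)=1$.
\end{lemma}

\pf Put $V=\min\{h,\sigma/u\}$ off the origin and $V(0)=0$. With $c$ as in \eqref{F}, let $f=\delta_0+(h-V)^2/(4c)$. Then
$$F_{\omega(x)}(s)\le V(x)s+f(x)\quad\text{for }0\le s\le1,$$
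and \eqref{sum} gives $\sum fu<\infty$.

The kernel $\Phi_V=\sum_{j\ge0}(GV)^jG$ is symmetric. Iterating the inequality $u\ge G(Vu)+\sigma(0)G(\cdot,0)$ gives $\sigma(0)\Phi_V(\cdot,0)\le u$. Hence $w=\Phi_Vf$ satisfies
$$1\le w(0)\le\sigma(0)^{-1}\sum fu<\infty.$$
Since $w=G(Vw+f)$, the function $w$ is finite and positive, $Lw=Vw+f$, and $\inf w=0$.

Let $v=\min\{w,1\}$. Where $w<1$, we have $Lv\ge Lw\ge F_{\omega(x)}(v)$. Where $w\ge1$, we have $Lv\ge0=F_{\omega(x)}(1)$. \eop

\subsection{Critical and heavy clusters}

\begin{proposition}\label{exist}
Assume $\beta>0$ and \eqref{cond}. Then almost surely \eqref{kpp} has a solution with $v(0)=1$.
\end{proposition}

\pf By \eqref{cond} and Lemma \ref{pat},
\begin{equation}\label{exps}
\Gamma_+>a+2,\qquad \Gamma_0>a/2+2,\qquad \Gamma_0>a.
\end{equation}
Let $\Lambda(R)=R$ if $d=3$ and $\Lambda(R)=\log(2R)$ if $d\ge4$, so that $\sum_{|y|\le4R}G(0,y)^2\le C\Lambda(R)$. There is $\delta>0$, independent of $\eta$, such that
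\begin{equation}\label{Lam}
R^{a-\Gamma_0}\Lambda(R)\le CR^{-\delta}.
\end{equation}
For $d\ge4$ this follows from \eqref{exps}, and for $d=3$ from $a\le1/2$ and $\Gamma_0>2$.

\smallskip
\noindent\textit{Step 1: deterministic sums.} Define
$$w(x,y)=\rho(x)^bJ(x,y)\rho(y)^{a/2-b}.$$
Writing $R=\rho(x)$, we claim that
\begin{align}
\sum_y\big(w(x,y)+w(x,y)^2\big)\rho(y)^{-\Gamma_0}&\le C,\label{s1}\\
\sum_yG(x,y)J(x,y)\rho(y)^{-2}&\le CR^{-2}\Lambda(R).\label{s2}
\end{align}
We have $J(x,y)\asymp R^{-b}\rho(y)^{-a}$ if $\rho(y)\le R/2$, and $J(x,y)\asymp R^{-a}\rho(y)^{-b}$ if $\rho(y)\ge2R$. In both ranges,
$$w(x,y)\le C\rho(y)^{a/2+2-d}\le C.$$
By \eqref{exps}, these ranges contribute $O(1)$ to \eqref{s1}. They contribute $O(R^{2-d})$ to \eqref{s2}. In the remaining range $J\asymp G$. Its contribution to \eqref{s1} is at most $CR^{a/2+2-\Gamma_0}+CR^{a-\Gamma_0}\Lambda(R)$, and its contribution to \eqref{s2} is at most $CR^{-2}\Lambda(R)$. This proves the claim.

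\smallskip
\noindent\textit{Step 2: construction of $u$.} Let $\cC$ be the family of critical clusters. By Lemma \ref{pat}, they have finitely many shapes. In particular, their diameters are bounded and $\phi_K\ge c$ on $K$. For $K\in\cC$, let $z_K$ be its first site in lexicographic order, and put
$$R_K=\rho(z_K),\qquad \varepsilon_K=R_K^{-a/2}+\sum_{y\in N^*}G(z_K,y)J(z_K,y).$$
Also let
$$\kappa(x)=\sum_{K\in\cC,\ x\notin K}w(x,z_K).$$
A site $y$ equals some $z_K$ with probability at most $C\rho(y)^{-\Gamma_0}$. By \eqref{s1} and \eqref{s2}, all $\kappa(x)$ and $\varepsilon_K$ are therefore finite almost surely. Define
$$\nu=\delta_0+\sum_{K\in\cC}\varepsilon_K^{-1}R_K^{-b}\phi_K,\qquad u=\Phi\nu,\qquad \sigma=\nu+h1_Nu.$$
Then $u=G\sigma$ and $\sigma(0)>0$.

Since $\varepsilon_K^{-1}\le R_K^{a/2}$, Proposition \ref{fund} shows that $\delta_0$ and the critical clusters not containing $x$ contribute to $u(x)$ at most
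\begin{equation}\label{amb}
C\rho(x)^{2d\eta-b}\big(1+\kappa(x)\big).
\end{equation}
In particular, $u$ is finite. On $K\in\cC$, equations \eqref{perron} and \eqref{Phi} give
$$\Phi\phi_K=G\phi_K+Gh1_N\Phi\phi_K\le\phi_K/h+CR_K^{2d\eta}\varepsilon_K.$$
Consequently, on $K$,
$$hu-\sigma\le CR_K^{2d\eta-b}\big(1+\kappa(z_K)\big),\qquad u\ge G\nu\ge c\,\varepsilon_K^{-1}R_K^{-b}.$$

The terms of \eqref{sum} vanish on $N$, and $N^*\setminus N$ is finite. On heavy clusters they are at most $Cu$, which is controlled by \eqref{amb}. By Lemma \ref{crit}, it remains to prove that
$$\Sigma_1=\sum_{x\text{ in a heavy cluster}}\rho(x)^{2d\eta-b}\big(1+\kappa(x)\big),\qquad
\Sigma_2=\sum_{K\in\cC}R_K^{4d\eta-b}\varepsilon_K\big(1+\kappa(z_K)^2\big)$$
have finite expectations. Neither sum depends on $R_0$.

\smallskip
\noindent\textit{Step 3: heavy clusters.} Let $k_+=\lceil\Gamma_+/2\rceil$. A heavy cluster containing $x$ has a connected subpattern $X\ni x$ with at most $k_+$ sites and weight at least $\Gamma_+$. There are $O(\rho(x)^{dk_+\eta})$ possibilities for $X$, and $\omega$ agrees with a given one with probability $O(\rho(x)^{-\Gamma_+})$.

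The set $X$ is disjoint from every critical cluster. Expand $\kappa(x)$, and in each term keep only the requirement that $\omega$ has the prescribed types on the disjoint sets $X$ and $K$. By independence and \eqref{s1},
$$\bE\Sigma_1\le C\sum_x\rho(x)^{(k_++2)d\eta-b-\Gamma_+}.$$
This is finite for small $\eta$, since $b+\Gamma_+>d$ by \eqref{exps}.

\smallskip
\noindent\textit{Step 4: critical clusters.} Expand $\varepsilon_K$ as a sum over $y\in N^*$, and $\kappa(z_K)^2$ as a sum over $K',K''\in\cC\setminus\{K\}$. The sets $K,\{y\},K',K''$ are pairwise disjoint, except that $K'$ may equal $K''$. In each term keep only the requirements that $y\in\cB$ and that $\omega$ has the prescribed types on $K,K',K''$. Requirements on disjoint sets are independent.

The two parts of \eqref{s1} bound the sums with $K'\ne K''$ and with $K'=K''$, respectively, and \eqref{s2} bounds the sum over $y$. Since $d-b=a+2$, we obtain
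\begin{align*}
\bE\Sigma_2&\le C\sum_z\rho(z)^{4d\eta-b-\Gamma_0}\Big(\rho(z)^{-a/2}+\rho(z)^{-2}\Lambda(\rho(z))\Big)\\
&\le C\sum_{R\text{ dyadic}}R^{4d\eta}\Big(R^{a/2+2-\Gamma_0}+R^{a-\Gamma_0}\Lambda(R)\Big).
\end{align*}
By \eqref{exps} and \eqref{Lam}, this is finite for small $\eta$. \eop

\section{Nonexistence and application to branching random walks}

\subsection{A radial inequality}

\begin{lemma}\label{ode}
Let $\beta,\eta>0$, $c_0\ge0$, $\gamma\in\mathbb R$ and $0\le p<1$. Suppose that a positive $C^2$ function $Y$ satisfies, for all large $r$,
\begin{equation}\label{rad}
-Y''-\frac{d-1}rY'\ge\beta(1-Cr^{-\eta})r^{-2}Y+c_0r^{-\gamma}Y^p.
\end{equation}
Then $\beta\le\beta_H$. If $c_0>0$, then also $(1-p)a<\gamma-2$.
\end{lemma}

\pf Write $Y(r)=r^{-\tau}z(s)$ with $s=\log r$. Then
$$z''+(d-2-2\tau)z'\le\big(\tau(d-2-\tau)-\beta+Ce^{-\eta s}\big)z-c_0e^{(2-\gamma+(1-p)\tau)s}z^p.$$
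If $\beta>\beta_H$, take $\tau=(d-2)/2$ to get $z''\le-cz$ for large $s$. A positive concave function on a half-line is nondecreasing. Hence $z''\le-c$ for large $s$, which contradicts $z>0$.

Now let $\beta\le\beta_H$, $c_0>0$ and $(1-p)a\ge\gamma-2$, and take $\tau=a$. The function $\zeta=z'/z$ satisfies
$$\zeta'\le Ce^{-\eta s}-\zeta^2-(b-a)\zeta.$$
Thus $\limsup_{s\to\infty}\zeta\le0$, and $z=O(e^{\eta s/2})$. It follows that $z''+(b-a)z'\le-\frac12c_0z^p$ for large $s$. As in \cite{CHX}, pass to the power $y=z^{1-p}$. Then
$$y''+(b-a)y'\le(1-p)z^{-p}\big(z''+(b-a)z'\big)\le-c.$$
Integration gives $y'\le y'+(b-a)y\le C-cs$, which contradicts $y>0$. \eop

\subsection{Nonexistence}

\begin{proposition}\label{nonex}
Let $0<\beta<\infty$, and assume only the lower bound in \eqref{F}, keeping the other hypotheses on $F_i$. If \eqref{cond} fails, then almost surely \eqref{kpp} has no solution.
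\end{proposition}

\pf Fix an environment for which Lemma \ref{env} holds for all sufficiently small rational $\eta$. Suppose that $v$ solves \eqref{kpp}. We shall deduce \eqref{cond}. In this proof, $R$ is a large dyadic number and constants may depend on $v$.

\smallskip
\noindent\textit{Step 1: decay on average.} Put $\sigma=Lv$, so that $0\le\sigma\le v$. Then $v=v_\infty+G\sigma$ for a constant $v_\infty\in[0,1)$. For $r\ge1$, let
$$M(r)=c_d\sum_y\sigma(y)\max\{r,|y|\}^{2-d}.$$
The function $M$ is continuous, nonincreasing and tends to zero, while $r^{d-2}M(r)$ is nondecreasing. By \eqref{green} and \eqref{shell},
\begin{equation}\label{avg}
G\sigma\ge cM(R)\ \text{ on }S_R,\qquad \sum_{\cB\cap S_R}G\sigma\le CR^{d-2}M(R).
\end{equation}
By Lemma \ref{env}$(iii)$, the shell $S_R$ contains at least $cR^{d-2}$ branching sites. On at least half of them,
$$cM(R)\le v-v_\infty\le CM(R).$$
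If $v_\infty>0$, then $\sigma\ge F_{\omega(x)}(v)\ge c$ at these sites. This gives $M(R)\ge c$, which is impossible. Thus $v=G\sigma$ and $M(r)\ge cr^{2-d}$.

At the same sites, \eqref{F} now gives $\sigma\ge cM(R)$. Therefore
$$M(R)-M(4R)\ge cR^{2-d}\sum_{S_R}\sigma\ge cM(R),$$
and $M$ decays at least like a negative power of $R$. We fix a small rational $\eta$ such that
\begin{equation}\label{dec}
M(R)\le CR^{-2d\eta}.
\end{equation}

\noindent\textit{Step 2: the effective Hardy potential.} Put $\ell=R^{1-\eta}$ and
$$v_R(x)=c_d\sum_y\sigma(y)\max\{|x-y|,\ell\}^{2-d},\qquad x\in\mathbb R^d.$$
The function $\log v_R$ has Lipschitz constant at most $(d-2)/\ell$, so $v_R$ varies slowly on the cells of $S_R$. Also,
\begin{equation}\label{vR}
v_R(x)\le CR^{(d-2)\eta}M(R)\quad\text{for }|x|\le3R.
\end{equation}
Let $R\le\tau\le2R$. By Newton's theorem, the mean of $|x-y|^{2-d}$ over the sphere $|x|=\tau$ is $\max\{\tau,|y|\}^{2-d}$. The region $|x-y|\le\ell$ contributes $O(\ell R^{1-d})$ to this mean, and is empty unless $|y|\le3R$. Hence
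\begin{equation}\label{newton}
\text{the mean of $v_R$ over $\{|x|=\tau\}$ is at least }(1-CR^{-\eta})M(\tau).
\end{equation}

By \eqref{green} and the positivity of $G$, we have $G(x,y)\ge(1-C/\ell)c_d\max\{|x-y|,\ell\}^{2-d}$ for all $x,y\in\Z^d$. Separating the term $y=x$ in $v=G\sigma$ gives
$$v(x)\ge(1-C/\ell)\big(g\sigma(x)+v_R(x)\big).$$
Call $x\in S_R$ \emph{small} if $t(x)>0$ and $v(x)\le R^{-\eta}$. At such a site, \eqref{F} gives $\sigma\ge(1-CR^{-\eta})hv$. Combining the last two inequalities and using $gh(x)<1$, we get
$$\sigma(x)\ge(1-CR^{-\eta})t(x)v_R(x).$$
Let $\sigma_1$ equal this right-hand side at the small sites of all large shells, and zero elsewhere. Put $\sigma_2=\sigma-\sigma_1\ge0$.

By \eqref{avg}, at most $CR^{d-2+\eta}M(R)$ sites of $S_R$ with $t>0$ fail to be small. By \eqref{vR} and \eqref{dec}, the sum of $tv_R$ over them is at most $CR^{d-2-\eta}M(R)$.

For $r\ge1$, let $\varphi_r(\tau)=\max\{r,\tau\}^{2-d}$. Apply \eqref{hom} to $v_R(x)\varphi_r(|x|)$, and replace the resulting sum over $S_R$ by an integral. By the Lipschitz bound and \eqref{vR}, this replacement has an error of at most $CR^{d-2-\eta}M(R)\varphi_r(R)$. Using \eqref{newton} and $c_d|\mathbb S^{d-1}|=2d/(d-2)$, we obtain, uniformly in $r$,
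\begin{equation}\label{mainpart}
c_d\sum_{y\in S_R}\sigma_1(y)\varphi_r(|y|)\ge\frac{\beta(1-CR^{-\eta})}{d-2}\int_R^{2R}\varphi_r(\tau)M(\tau)\tau^{d-3}\,d\tau.
\end{equation}

\noindent\textit{Step 3: the source produced by a pattern.} Let $A$ be a pattern of weight $\gamma<d$. Suppose that either $\lambda(A)>1$ and $p=0$, or $\lambda(A)\ge1$ and $p=1/2$. We claim that
\begin{equation}\label{source}
\sum_{R/2\le|y|\le4R}\sigma_2(y)\ge cR^{d-\gamma}M(R)^p.
\end{equation}

Let $K\subset S_R$ be an occurrence of $A$, and put $\bar v=\max_Kv$. Write $v=G(\sigma1_K)+e$, where $e\ge0$. Multiply by $\phi_K$ and sum over $K$. By \eqref{perron} and $\sigma\ge hv-Cv^2$,
$$\sum_K\phi_Kv\ge\lambda(A)\sum_K\phi_Kv-C\bar v^2+\sum_K\phi_Ke.$$
Hence
$$C\bar v^2\ge(\lambda(A)-1)\bar v+\min_Ke.$$
If $\lambda(A)>1$, this gives $\bar v\ge c$. In either case, $\sigma\le v$ and $R^{2-d}\le CM(R)\le C\bar v$ show that, on $K$,
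$$e\ge c\sum_{y\notin K}\sigma(y)\max\{R,|y|\}^{2-d}\ge cM(R)-C\bar v^2.$$
Thus $\bar v\ge cM(R)^{1/2}$. By Lemma \ref{env}$(iii)$, there is a set $X\subset\cB\cap S_R$ with
$$\#X\ge cR^{d-\gamma},\qquad v\ge cM(R)^p\ \text{ on }X.$$

For $x\in X$, estimates \eqref{shell}, \eqref{vR} and \eqref{dec} give
$$\sum_{|y-x|>\ell}G(x,y)\sigma(y)+\sum_{|y-x|\le\ell}G(x,y)\sigma_1(y)\le CR^{(d-2)\eta}M(R)=o\big(M(R)^{1/2}\big).$$
Therefore $\sum_{|y-x|\le\ell}G(x,y)\sigma_2(y)\ge cM(R)^p$. Sum this over $x\in X$. Since $\sum_{x\in X}G(x,y)\le C$ by \eqref{shell}, we obtain \eqref{source}.

\smallskip
\noindent\textit{Step 4: conclusion.} Summing \eqref{mainpart} and \eqref{source} over all large shells gives, for some large $R_2$,
$$M(r)\ge Y(r):=\frac1{d-2}\int_{R_2}^\infty\varphi_r(\tau)
\Big[\beta(1-C\tau^{-\eta})\frac{M(\tau)}{\tau^2}+c_0\frac{M(\tau)^p}{\tau^\gamma}\Big]\tau^{d-1}\,d\tau.$$
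This always holds with $c_0=0$. It holds with some $c_0>0$ when a pattern as in Step 3 is given. The bracket is positive and continuous, and for $r>R_2$ its value at $r$ equals $-Y''-\frac{d-1}rY'$. Since $M\ge Y>0$, the function $Y$ satisfies \eqref{rad}.

Lemma \ref{ode} first gives $\beta\le\beta_H$, so that $a+2<d$. If $a\ge\Gamma_+-2$, then $\Gamma_+<d$, and the choice $(\gamma,p)=(\Gamma_+,0)$ contradicts Lemma \ref{ode}. If $a\ge2\Gamma_0-4$, then $\Gamma_0<d$, and the choice $(\gamma,p)=(\Gamma_0,1/2)$ contradicts it as well. Hence \eqref{cond} holds. \eop

\subsection{Proofs of the main results}

\noindent{\bf Proof of Theorem \ref{liou}. } For $0<\beta<\infty$, apply Propositions \ref{exist} and \ref{nonex}.

If $\beta=0$, then all $\gamma_i>2$ and $a=0$, so \eqref{cond} holds. Since $\bE\sum_{x\in\cB}G(x,0)<\infty$, Lemma \ref{crit} applies almost surely with $\sigma=\delta_0$.

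Let $\beta=\infty$. A solution of \eqref{kpp} remains a solution if some branching sites are changed to type $0$. Also, the lower bound in \eqref{F} remains true if $h_i$ is decreased. If $\gamma_i=2$ and $gh_i\ge1$ for some $i$, keep only that type and replace $h_i$ by a number slightly smaller than $1/g$. If $\gamma_i<2$ for some $i$, keep only that type, decrease $h_i$ below $1/g$, and thin the sites independently to density $\alpha|x|^{-2}$ at infinity, with $\alpha$ large. In both cases the new model has $\beta_H<\beta<\infty$, and Proposition \ref{nonex} excludes a solution. \eop

\noindent{\bf Proof of Theorem \ref{main}. } Apply Theorem \ref{liou} to the functions \eqref{Psi}, and use Lemma \ref{red}. \eop

\noindent{\bf Proof of Corollaries \ref{one} and \ref{two}. } In Corollary \ref{one}, $m\ge m_*$ gives $\beta=\infty$. For $m<m_*$,
$$\beta=2d\alpha\Big(\frac m{m-1}-g\Big)^{-1},\qquad\Gamma_+=2k,\qquad\Gamma_0\ge4.$$
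By Lemma \ref{pat}, $2\Gamma_0-4\ge\Gamma_0\ge\Gamma_+-2$. Hence \eqref{cond} becomes $\beta\le\beta_H$ and $a<2k-2$. If $d<4k-2$, the second inequality is automatic. If $d\ge4k-2$, the two together are equivalent to $\beta<(2k-2)(d-2k)$.

In Corollary \ref{two} we have $a\le3/2$. Patterns with at least two sites have weight at least $4$, so they cannot violate \eqref{cond}. A single site of type $1$ has $\lambda<1$. A single site of type $2$ has weight $\gamma_2$ and $\lambda=gh_2$, which gives the three rows of the table. \eop

\end{document}
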